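\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Maximal Determinant of Order 37\\ without a Computer Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A square $\{+1,-1\}$ matrix is a saturated D-optimal design if its absolute
determinant is the largest possible for its order. Brent, Orrick, Osborn and
Zimmermann found this determinant for orders $19$ and $37$ by exhaustive
computation. We prove their theorem for order $37$ by hand: the maximum is
$2^{39}\times3^{36}$, and the optimal Gram matrix is unique up to equivalence.
We regard the two Gram matrices of a design as weighted graphs, and use the
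relation between them to show that both are stars. We also construct an
optimal design from the affine plane of order~$3$. The theorem for order $19$
is not reproved.
\end{abstract}

\section{Introduction}

Let $D_n$ be the largest absolute determinant of an $n\times n$ matrix with
entries $\pm1$. The problem of finding $D_n$ goes back to Hadamard;
see~\cite{survey} for a survey. For odd $n$, Barba~\cite{Barba} and
Ehlich~\cite{Ehlich} proved that
\[
D_n^2\le(2n-1)(n-1)^{n-1}.
\]
Equality requires $2n-1$ to be a square, which fails for $n=37$. Orrick and
Solomon~\cite{OS} obtained $D_{37}\ge8\times6^{36}$ and conjectured equality.

Several odd orders at which the general bounds are not attained have been
settled by listing all candidate Gram matrices and then trying to decompose
each of them. This was done for order $17$ in~\cite{MK}, for order $21$
in~\cite{CKM}, and for order $15$ in~\cite{Orrick}. Brent, Orrick, Osborn and
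Zimmermann~\cite{BOOZ} settled orders $19$ and $37$ in the same way. For order
$37$ their search took $77$ hours and produced $807$ candidates, which gave
$1528$ pairs for a second program to test. We know of no other proof.

Here we prove the order $37$ theorem \cite[Theorem~4]{BOOZ} in full, with no
arithmetic beyond the reach of a pocket calculator. It is one of the two main
theorems of~\cite{BOOZ}. We have not found such a proof for order $19$, and
that theorem still rests on the original computation.

We avoid the list of candidates by using the identity $(RR^T)R=R(R^TR)$ from the
start. A large determinant forces many rows of $RR^T-36I$ to coincide. The
identity then leaves very few vectors of small support in the column space of
$R^TR-36I$, and this improves the determinant estimates.

Schur complement bounds and the relation between the two Gram matrices are
already used in \cite{MK,Orrick,BOOZ}. Our tools are closest to those of
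Dong~\cite{Dong}, whose computer-assisted proof for order $15$ over the cube
roots of unity uses the support graph of the Gram matrix. It has moment bounds
for the determinant and a projection inequality for isolated vertices, of which
Lemma~\ref{crude}, Theorem~\ref{local} and Lemma~\ref{twin}(c) are analogues.
Apart from standard linear algebra, we assume only the classical
inequality~\eqref{wojtas}.

The determinant estimates are in \S\ref{sec:gram}, and the consequences of the
identity in \S\ref{sec:decomp}. The main theorem is stated and proved in
\S\ref{sec:37}. The proof of one estimate is left to the Appendix.

\section{Definitions}

We write $\one$ for the all-ones vector, $J=\one\one^T$, $\mathbf e_i$ for a
coordinate vector, and $\col X$ for the column space of $X$. Two vectors
\emph{agree} on a set if their restrictions to it are equal or opposite.

\begin{definition}
A \emph{graph} is a symmetric integer matrix $X$ with zero diagonal. Its nonzero
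entries are the \emph{weights} of its edges; degrees ignore weights. It has
$m(X)$ isolated and $s(X)$ non-isolated vertices. We put
\[
e(X)=\sum_{i<j}X_{ij},\qquad q(X)=\sum_{i<j}X_{ij}^2,\qquad w(X)=2q(X)+e(X).
\]
A \emph{star} is a graph with a vertex lying on every edge.
\end{definition}

Edges of weights $-1,1,-2,2,-3,3$ contribute $1,3,6,10,15,21$ to $w$.

\begin{definition}
Let $X$ have $n$ vertices, and let $\Gamma(X)=36I+J+4X$ be positive definite.
We put
\[
\varphi(X)=\frac{\det\Gamma(X)}{36^{n-1}},\qquad
L(X)=81\log\frac{36+n}{\varphi(X)}.
\]
\end{definition}

A positive definite matrix of order $n$, with diagonal entries $37$ and all other
entries of modulus at least $1$, has determinant at most $36^{n-1}(36+n)$
(Ehlich~\cite{Ehlich}, Wojtas~\cite{Wojtas}; see also~\cite{survey}). Thus
\begin{equation}\label{wojtas}
\varphi(X)\le36+n.
\end{equation}

\begin{definition}
A vertex $z$ of $X$ is \emph{rigid} if $\mathbf e_z\in\col X$. Let $Z$ be the set
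of rigid vertices. The \emph{core} of $X$ is $X-Z$ with its isolated vertices
removed. A \emph{pair} is a set of two core vertices that is the support of a
vector in $\col X$.
\end{definition}

The column space of the core lies in $\col X$. Hence the core has no vertex of
degree $1$, for the neighbour of such a vertex would be rigid.

\begin{definition}
A vertex $o$ on at least $12$ negative edges is \emph{dominant}, and a graph with
such a vertex is \emph{dominated}. A \emph{plain leaf} is a vertex whose only
edge goes to $o$ and has weight $-1$. The non-isolated vertices other than $o$
and the plain leaves are \emph{exceptional}.
\end{definition}

Throughout, $R$ is a $\{+1,-1\}$ matrix of order $37$ with
$|\det R|\ge8\times6^{36}$. Following Ehlich, negate rows so that each has an even
number of entries $-1$. All inner products of rows are then $1\bmod4$. Doing the
same for columns does not change these products. So there are graphs $A$ and $B$
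with
\[
G=RR^T=\Gamma(A),\qquad H=R^TR=\Gamma(B),
\]
and they satisfy
\[
\varphi(A)=\varphi(B)\ge64,\qquad L(A)=L(B)\le L_0:=81\log\tfrac{73}{64}<10.658.
\]
Transposing $R$ exchanges $A$ and $B$. We put $G_0=G-36I$ and $H_0=H-36I$.

\section{Bounds for Candidate Gram Matrices}\label{sec:gram}

\subsection{General bounds}

\begin{lemma}\label{crude}
All weights of $A$ and $B$ have modulus at most $3$, so two rows or two columns
of $R$ agree on at most $25$ positions. Also $w(A)=w(B)\le46$, and the
eigenvalues of $H$ are less than $82$.
\end{lemma}

\begin{proof}
If $g$ is an off-diagonal entry of $G$ or $H$, then Fischer's inequality
and~\eqref{wojtas} give $64\le71(37^2-g^2)/36^2$. So $|g|\le13$.

The similar matrices $G_0,H_0$ have trace $37$, and their squares have trace
$37^2+16w$. Put $\ell(x)=x-\log(1+x)$. Since $\ell(x)/x^2$ decreases, the
eigenvalues $x_i$ of $G_0/36$ satisfy
\[
\ell\bigl(\sqrt{37^2+16w}/36\bigr)\le\sum\ell(x_i)
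\le\tfrac{37}{36}-\log\tfrac{64}{36}<0.453.
\]
The left side exceeds $0.455$ if $w\ge47$. Finally
$36+\sqrt{37^2+16\cdot46}<82$.
\end{proof}

\begin{theorem}\label{local}
Let $X$ be an induced subgraph of $A$ or $B$ with $n\ge31$ vertices and no
dominant vertex. Let $h_a$ be the number of its edges of weight $\pm a$, and put
\[
\varepsilon=\frac1{36+m(X)},\qquad
F(d)=\Bigl(\frac12-\frac9{36+n}\Bigr)d-\varepsilon d^2.
\]
Then $L(X)\ge\sum_i\Phi_i+\frac{46-w(X)}{18}h_2+2.7h_3$, where the
\emph{contribution} $\Phi_i$ of a vertex of degree $d$ satisfies the following.
\begin{enumerate}
\item[(a)] If $d\le5$, or if $X$ has no triangle, then $\Phi_i\ge F(d)$. If
$d\le2$ we may add $0.19$ for each positive edge at $i$.
\item[(b)] If $d\ge6$ then $\Phi_i\ge0.52$. This improves to $0.88$ if
$\varepsilon\le1/43$, and to $1.29$ if $\varepsilon\le1/55$.
\end{enumerate}
\end{theorem}

\begin{proof}
See the Appendix.
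\end{proof}

\begin{lemma}\label{size}
Suppose that $X\in\{A,B\}$ is not dominated. Then $s(X)\le30$. If $X$ has
$t=0,1,\dots,6$ rigid vertices, then respectively
\[
s(X)\le15,\ 18,\ 20,\ 21,\ 23,\ 26,\ 29.
\]
If $X$ has no vertex of degree $1$ or $2$, then $s(X)\le10$.
\end{lemma}

\begin{proof}
Each non-isolated vertex contributes at least $F(1)>0.348$, so $s=s(X)\le30$. If
there is no vertex of degree $1$, as when $t=0$, each contributes at least
$F(2)=\frac{55}{73}-\frac4{73-s}$, so $s\le15$. If there is also none of degree
$2$, each contributes at least $F(3)>0.974$, so $s\le10$.

Let $Z$ be the set of rigid vertices, $c$ the order of the core, and $Y$ the set
of isolated vertices of $X-Z$. Put $M=73-t$ and
$\varepsilon=1/(36+|Y|)=1/(M-c)\le1/43$. For $z\in Z$ let $a_z$ be the vector of
weights from $z$ to $Y$, and put $k_z=|a_z|^2$ and $f_z=\one\cdot a_z$. The Schur
complement of $\Gamma(X)$ on $Z$ can only increase when the core is discarded.
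The block on $Y$ is $36I+J$, so we get
\begin{equation}\label{peel}
\begin{gathered}
\varphi(X)\le\varphi(X-Z)\det S,\\
S_{zz'}=\delta_{zz'}+\frac{X_{zz'}}9
+\varepsilon\Bigl(1-\frac{f_z}9\Bigr)\Bigl(1-\frac{f_{z'}}9\Bigr)
-\frac{a_z\cdot a_{z'}}{81}.
\end{gathered}
\end{equation}
We have $f_z\le15$ by Lemma~\ref{crude}, and $a_z$ has at most $11$ negative
entries. Hence
\begin{equation}\label{diag}
\begin{split}
81(1-S_{zz})&=k_z-\varepsilon(f_z^2-18f_z)-81\varepsilon\\
&\ge k_z\bigl(1-\varepsilon(18+\min(k_z,11))\bigr)-81\varepsilon.
\end{split}
\end{equation}
Put $\mu=c+\sum k_z$, so that $\mu\ge s-t$. Theorem~\ref{local} gives
$L(X-Z)\ge cF(2)$, and $\log\det S\le\sum(S_{zz}-1)$. Therefore
\begin{equation}\label{sum}
\begin{split}
L(X)&\ge81\log\tfrac{73}M+c\bigl(1-\tfrac{18}M-4\varepsilon\bigr)
+(\mu-c)(1-29\varepsilon)-81t\varepsilon\\
&=81\log\tfrac{73}M+\mu-43+\tfrac{18}{M\varepsilon}+(1825-106t-29\mu)\varepsilon.
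\end{split}
\end{equation}
This increases with $\mu$. For $\mu\ge\mu_0$, with $\mu_0$ as below, the
arithmetic--geometric mean inequality shows that it is at least
\[
\Lambda(t,\mu_0)=81\log\tfrac{73}M+\mu_0-43+2\sqrt{18(1825-106t-29\mu_0)/M}.
\]
The following values, rounded down, all exceed $L_0$. So $s-t\le\mu<\mu_0$.
\[
\begin{array}{c|cccccc}
t&1&2&3&4&5&6\\\hline
\mu_0&18&19&19&20&22&24\\
\Lambda(t,\mu_0)&10.71&11.06&10.75&10.83&11.12&10.96
\end{array}
\qedhere
\]
\end{proof}

\subsection{Graphs with a dominant vertex}

\begin{lemma}\label{dom}
Let $X\in\{A,B\}$ have a dominant vertex $o$ on $k$ negative edges, and let $x$ be
the number of exceptional vertices.
\begin{enumerate}
\item[(a)] We have $x\le10$. Hence $o$ is rigid and is the only dominant vertex.
\item[(b)] If $k\ge17$ then $x\le4$. If $k\ge18$ then $X-o$ has at most one edge.
\item[(c)] If $X$ has at most two rigid vertices, then $x\le7$, and at most four
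vertices have degree $3$ or more in $X-o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X'=X-o$ and let $a$ be the vector of weights at $o$. For every vector $v$,
the minimum property of the Schur complement gives
\[
\varphi(X)/\varphi(X')\le
1+\tfrac1{36}(1-\one\cdot v)^2+|v|^2-\tfrac29a\cdot v+\tfrac19v^TX'v.
\]
Let $y=(9+k)/72$. Take $9v_i=y-1$ where $a_i<0$, and $9v_i=y$ elsewhere. For a
star with $k$ edges of weight $-1$, the right side is
\[
\psi_k=1+\frac{(1+k/9)^2}{72}-\frac k{81}
=\frac1{72}\Bigl(64+\frac{(k-27)^2}{81}\Bigr)\in[8/9,\,0.9275].
\]
Each edge at $o$ of weight other than $-1$ lowers it by at least $0.58/81$. An
edge of $X'$ of weight $b$ raises it by at most $|b|/1458$ if $b<0$, and by at
most $2b\max(y,1-y)^2/729$ if $b>0$. The total rise is at most $w(X')/1458$, and
$w(X')\le34$.

Suppose that $X'$ is dominated. Repeating this step with $71$ in place of $72$,
and using~\eqref{wojtas}, we obtain
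\[
\varphi(X)\le71\bigl(0.9286+\tfrac{22}{1458}\bigr)
\bigl(0.9275+\tfrac{34}{1458}\bigr)<64.
\]
So Theorem~\ref{local} applies to $X'$. Take logarithms, and note that
$\max(y,1-y)^2\le9\psi_k/16$. If $o$ has $p$ leaves that are not plain, then
\begin{equation}\label{budget}
L(X')-\sum_{b<0}\frac{|b|}{16}-\sum_{b>0}\frac b8+0.58p
\le81\log\frac{9\psi_k}8<3.45,
\end{equation}
where $b$ runs over the edge weights of $X'$. Thus $L(X')<3.45+34/16$. As
$F(1)>0.347$, this gives $s(X')\le16$, so $\varepsilon<1/55$.

Split the deductions in~\eqref{budget} between the ends of each edge. The terms
in $h_2,h_3$ pay for the excess when $|b|>1$. A vertex on $d^+$ positive and
$d^-$ negative edges then has net contribution $\Phi_i-(2d^++d^-)/32$. Here
$2d^++d^-\le26$, since $3d^++d^-\le34$ and $d^-\le11$. So the net contribution is
at least
\[
0.325\ (d=1),\qquad0.614\ (d=2),\qquad0.77\ (3\le d\le7),\qquad0.47\ (d\ge8).
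\]
Part (a) follows. So does (b), since the bound in~\eqref{budget} is below $1.55$
for $k\ge17$ and below $1.26$ for $k\ge18$.

For (c), suppose that $x\ge8$. If four exceptional vertices are not leaves of
$X'$, the total is at least $4(0.325)+4(0.58)$ when $x=8$, and at least
$5(0.325)+4(0.47)$ when $x\ge9$. Both exceed $3.45$. Otherwise $X'$ has $d\ge5$
leaves. Their neighbours are rigid, so they share one neighbour $z$. The core of
$X$ then has at most two vertices and is empty. Thus $X'$ is a star with
$5\le d\le9$, and the total is at least
\[
0.325d+F(d)-d/16+0.58\max(7-d,0)>3.5.
\]
Hence $x\le7$. The last claim follows from $5(0.77)>3.45$.
\end{proof}

\subsection{Graphs of small rank}

Let $C$ be a graph of rank $r\le3$ without isolated vertices. It is the Gram
matrix of nonzero isotropic vectors spanning a nondegenerate quadratic space of
dimension $r$. Two such vectors are orthogonal only if they are proportional, so
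$C$ is complete multipartite. There are two parts if $r=2$, and at least three if
$r=3$.

In particular, a graph $X$ of rank $2$ on $n$ vertices is
$\alpha\beta^T+\beta\alpha^T$, where $\alpha,\beta$ are integer vectors with
disjoint supports. Let their sums be $f_1,f_2$, and put $q=|\alpha|^2|\beta|^2$.
Direct evaluation, followed by the Cauchy--Schwarz inequality, gives
\begin{equation}\label{ranktwo}
\begin{split}
81\varphi(X)&=(36+n)(81-q)-18f_1f_2+f_1^2|\beta|^2+f_2^2|\alpha|^2\\
&\le81(36+n)-q\,(18+n-s(X)).
\end{split}
\end{equation}

\begin{lemma}\label{stars}
If $A$ or $B$ is a star, possibly without edges, then its parameters
$(f,k)=(e,q)$ are among
\[
(9,9),\ (-3,11),\ (-15,17),\ (-27,27),\ (-10,12),\ (0,4),\ (-6,6).
\]
\end{lemma}

\begin{proof}
By~\eqref{ranktwo}, $81\varphi=(9-f)^2+72(81-k)$. As $\det G$ is a square, this
equals $\Delta^2$ for an integer $\Delta$, and $72\le\Delta\le76$. In these five
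cases, respectively,
\[
9-f\equiv0\ (12),\quad\pm1\ (18),\quad\pm2\ (36),\quad3\ (6),\quad\pm4\ (36),
\]
with moduli in parentheses. The conditions $|f|\le k$, $f\equiv k\pmod2$,
$f^2\le36k$ and $2k+f\le46$ leave the first four listed values for $\Delta=72$,
the fifth for $\Delta=73$, and the last two for $\Delta=75$.
\end{proof}

\begin{lemma}\label{lowrank}
Let $X\in\{A,B\}$ have no pair and a nonempty core $C$ of order $c$. Then
$c\ge6$. If $C$ has rank at most $3$, then it is complete bipartite of rank $2$
or complete tripartite, and each part has at least three vertices.
\end{lemma}

\begin{proof}
Every nonzero vector in $\col C$ has at least three nonzero entries. So the rank
$r$ is at most $c-2$, and the first claim follows from the second. Let $r\le3$.
Some nonzero vector of $\col C$ vanishes on any given $r-1$ parts, so at least
three vertices lie outside those parts. It remains to exclude four or more parts.

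Take four vertices in different parts, and let $P_1,P_2,P_3$ be the products of
the weights on their three perfect matchings. Their determinant is
$\sum P_i^2-2\sum_{i<j}P_iP_j=0$. As weights have modulus at most $3$, the
products are $\pm(1,1,4)$ or $\pm(1,4,9)$ in some order. Call an edge heavy if
its weight is not $\pm1$, and light otherwise. Then disjoint edges of this $K_4$
have the same type, and both types occur. This excludes five parts, because the
disjointness graph on the edges of $K_5$ is connected. With four parts, at most
one is a singleton. There are then at least $18$ edges, of which at least $2+4$
are heavy. So $w\ge48$, a contradiction.
\end{proof}

\begin{lemma}\label{onerigid}
Let $X\in\{A,B\}$ have exactly one rigid vertex, no pair, and a nonempty core of
order $c$. Then $X$ is not dominated and $s(X)\le14$. If $c\ge9$ then
$s(X)\le12$.
\end{lemma}

\begin{proof}
The core has $c\ge6$ vertices, all of degree at least $3$. So $X$ is not
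dominated, by Lemma~\ref{dom}(c), and $c\le17$ by Lemma~\ref{size}. In the proof
of that lemma we may now use $F(3)$ in place of $F(2)$. With
$\varepsilon=1/(72-c)$ and $k=k_z\ge s(X)-1-c$, this gives
\[
L(X)\ge81\log\tfrac{73}{72}-81\varepsilon+c\bigl(\tfrac98-9\varepsilon\bigr)
+k\bigl(1-\varepsilon(18+\min(k,11))\bigr).
\]
For $c=6,7,8,9,10,11$ the right side exceeds $10.67$ once $k\ge8,7,5,3,2,1$
respectively. For $c\ge12$ it always does.
\end{proof}

\section{Decomposition Constraints}\label{sec:decomp}

The vertices of $A$ and $B$ index the rows and columns of $R$. A \emph{twin
class} of $A$ is a set of vertices whose rows in $G_0$ coincide. The isolated
vertices form one, and so do the plain leaves. For a set $K$ of $m$ pairwise
non-adjacent vertices of $A$, let $\bar x=R^T\one_K/m$ be the mean of the
corresponding rows. These rows have Gram matrix $36I+J$, so $|\bar x|^2=1+36/m$.

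\begin{lemma}\label{twin}
Let $K$ be a twin class of $A$ of size $m$.
\begin{enumerate}
\item[(a)] If $v\in\col H_0$, then $Rv$ is constant on $K$.
\item[(b)] If one column is constant on $K$, and $t$ other columns agree with
each other on $K$, then $tm\le36$.
\item[(c)] If $\Pi$ is the orthogonal projection onto a subspace of $\col H_0$,
then $36\,\Pi_{jj}\le36-m+m\bar x_j^2$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $RH_0=G_0R$. In (b), deleting the constant column makes the
rows in $K$ orthogonal, of length $6$. A signed sum of the $t$ columns then gives
$mt^2\le36t$. In (c), let $x_i$ ($i\in K$) be the rows. The vectors $x_i-\bar x$
are orthogonal to $\col H_0$ by (a), and have Gram matrix $36(I-J/m)$. So
$\Pi+\frac1{36}\sum(x_i-\bar x)(x_i-\bar x)^T$ is an orthogonal projection, and
its diagonal entries are at most $1$.
\end{proof}

If $B$ has an isolated vertex, then $\col H_0=\langle\one\rangle\oplus\col B$. In
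that case, by (a), \emph{a rigid column is constant on every twin class, and the
columns of a pair agree on every twin class}. If both graphs have isolated
vertices, they also have the same rank.

Constant columns lower the determinant, as follows. Let $K$ be any set of $m$
pairwise non-adjacent vertices of $A$, and put $\gamma=G_0\one_K/m$. Then
$H_0\bar x=R^T\gamma$ and $\bar x^TH_0\bar x=36+|\gamma|^2$. Let $Z$ be a set of
columns that are constant on $K$. Write $\bar x=v+\zeta$, with $v$ supported on
$Z$ and $\zeta$ supported off $Z$. The Schur complement $\Sigma$ of $H$ on $Z$
satisfies $\varphi(B)=\varphi(B-Z)\det(\Sigma/36)$ and
\begin{equation}\label{test}
\begin{gathered}
v^T\Sigma v\le v^THv-P^2/Q,\qquad P=v^TH\zeta=\gamma\cdot Rv-v^TH_0v,\\
Q=\zeta^TH\zeta=72+|\gamma|^2+1296/m-v^THv-2P.
\end{gathered}
\end{equation}

\begin{lemma}\label{domtwin}
Let $A$ be dominated, with at most seven exceptional vertices.
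\begin{enumerate}
\item[(a)] No column is constant on the union $K$ of the isolated vertices and
the plain leaves.
\item[(b)] If both graphs have isolated vertices, then $B$ has at most one rigid
vertex. If it has one, then it has no pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m=|K|\ge29$, and let there be $l$ plain leaves. The entries of $\gamma$
are $1$, except for $g=1-4l/m$ at the dominant vertex. For a constant column,
\eqref{test} has $P\ge2m-37-|g|$ and $Q=71+g^2+1296/m-2P$. If $l\le16$ then
$|g|\le35/29$, so $P>19.79$ and $Q<77.6$. If $l\ge17$ then $m\ge32$ by
Lemma~\ref{dom}(b), so $P\ge24$ and $Q\le72.5$. In both cases $\Sigma<32$, and
$\varphi(B)<64$ by~\eqref{wojtas}.

(b) By (a), a rigid column has opposite signs on the two classes. Two such
columns would agree on $29$ rows, contrary to Lemma~\ref{crude}.

Suppose there are a rigid column and a pair. By Lemma~\ref{twin}(b), both class
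sizes lie between $11$ and $18$. The columns of the pair cannot agree on $K$, so
they are equal on one class and opposite on the other. A combination of them with
nonzero coefficients is constant on each class. It follows that on one class, of
size $m_1$ say, both columns are constant.

The two mean rows have inner product $1$. The rigid column contributes $-1$ to
it, and the pair contributes $0$. On the remaining coordinates, Cauchy--Schwarz
gives $4\le(36/m_1-2)(36/m_2)$, that is, $m_1(m_2+18)\le324$. But the left side
is at least $m_1(47-m_1)\ge396$.
\end{proof}

\section{The Maximal Determinant for Order 37}\label{sec:37}

Let $G^*=\Gamma(X^*)$, where $X^*$ is the star on $37$ vertices with nine edges
of weight $1$. Thus $G^*$ has diagonal $37$, nine entries $5$ in its first row
and column, and all other entries $1$. By~\eqref{ranktwo}, $\varphi(X^*)=64$.

\begin{theorem}[Brent, Orrick, Osborn and Zimmermann]\label{main}
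We have
\[
D_{37}=8\times6^{36}=2^{39}\times3^{36}.
\]
Some saturated D-optimal design $R$ of order $37$ satisfies $RR^T=R^TR=G^*$. For
every such design, both $RR^T$ and $R^TR$ are conjugate to $G^*$ by signed
permutation matrices.
\end{theorem}

\begin{proof}
A design is constructed in \S\ref{sub:design}. In
\S\S\ref{sub:rigid}--\ref{sub:star} we show that $|\det R|\ge8\times6^{36}$
forces $A$ and $B$ to be isomorphic to $X^*$.
\end{proof}

\begin{remark}
The proof depends on the presence of a large twin class. The optimal Gram
matrices of order $19$ have no such class, and the argument does not carry over.
\end{remark}

\subsection{An optimal design}\label{sub:design}

We arrange the parallel classes of an affine plane in a Latin square, an idea
familiar from the work of Wallis~\cite{Wallis}. Let $\ell_a$
($a\in\mathbb Z/4$) be pairwise independent linear forms on $\mathbb F_3^2$. Put
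$\theta(0)=-1$, $\theta(\pm1)=1$ and $C=J_4-2\diag(0,1,1,1)$. Index rows and
columns by $\infty$ and by $(a,p)\in\mathbb Z/4\times\mathbb F_3^2$. Define a
symmetric matrix by
\[
R_{\infty,\infty}=1,\qquad R_{\infty,(a,p)}=\eta_a,\qquad
R_{(a,p),(b,p')}=C_{ab}\,\theta\bigl(\ell_{a+b}(p-p')\bigr),
\]
where $\eta=(-1,1,1,1)$.

For $a\ne a'$, rows $(a,p)$ and $(a',p')$ have inner product
$\eta_a\eta_{a'}+(CC^T)_{aa'}=1$. For $a=a'$ and $p\ne p'$, exactly one form
vanishes at $p-p'$, and the inner product is $1+9-3\cdot3=1$. Rows $\infty$ and
$(a,p)$ have inner product $\eta_a+3(C\eta)_a$, which is $5$ for $a=0$ and $1$
otherwise. Hence $RR^T=R^TR=G^*$.

\subsection{Isolated and rigid vertices}\label{sub:rigid}

\emph{Both graphs have isolated vertices.} Suppose that $A$ has none. By
Lemmas~\ref{size} and~\ref{dom}(a), it has a dominant vertex $o$ with at least
$26$ plain leaves. By Lemma~\ref{dom}(b) there are at least $32$, and $A-o$ has
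at most one edge.

We claim that $B$ has a twin class of size at least $27$. If $B$ has no isolated
vertex, the argument just given applies to it. Otherwise $B$ has no rigid vertex
by Lemma~\ref{domtwin}(a), and no pair by Lemma~\ref{crude}. It is then not
dominated and has no vertex of degree $1$ or $2$, so $s(B)\le10$. This proves the
claim.

If $A-o$ has an edge $ij$, subtract the column of a plain leaf from columns $i$
and $j$ of $G_0$. We get a vector with support $\{j\}$ or $\{j,o\}$, and one with
support $\{i\}$ or $\{i,o\}$. By Lemma~\ref{twin}(a) for $R^T$, two rows agree on
$27$ columns, which is impossible. So $A$ is a star with $36$ edges, contrary to
Lemma~\ref{stars}.

\medskip
\emph{Each graph has at most two rigid vertices.} Suppose that $B$ has $t\ge3$ of
them and $A$ has at most $t$. If $A$ were dominated, two rigid columns would
agree on its isolated vertices and plain leaves, which number at least $26$. So
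$A$ is not dominated. Put $m=m(A)$. Lemma~\ref{twin}(b) gives $(t-1)m\le36$.
Lemma~\ref{size} gives $m\ge7$, whence $t\le6$. It then gives $m\ge8,11,14,16$
for $t=6,5,4,3$. So $t=3$ and $m\ge16$.

A signed sum of the three rigid columns has squared length at least
$9m+(37-m)\ge165$. Their Gram matrix $H_Z$ has trace $111$, and its largest
eigenvalue lies in $[55,63]$. Hence $\det H_Z\le55\cdot28^2$. By
Lemma~\ref{crude}, the Schur complement satisfies
$\tr(H_Z-\Sigma)\ge3\cdot34/82$. Concavity of $\log\det$ now gives the
contradiction
\[
\varphi(B)\le70\cdot\frac{55\cdot28^2}{36^3}
\exp\Bigl(-\frac{102}{82\cdot63}\Bigr)<63.5.
\]

Thus Lemmas~\ref{dom}(c) and~\ref{domtwin} apply to whichever graph is dominated.
From now on we transpose if necessary so that
\[
s:=s(A)\le s':=s(B).
\]
We take $K$ to be the set of $m=37-s$ isolated vertices of $A$. By
Lemma~\ref{stars}, $B$ has an edge. We show that $B$ has exactly one rigid vertex
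and an empty core.

\subsection{Excluding two rigid vertices}

Suppose that $B$ has two rigid vertices $Z=\{z,z'\}$, and put $b=B_{zz'}$. Then
$A$ is not dominated, so $m\ge17$. In~\eqref{test}, the vector $Rv$ has entries
$0,\pm2$ and equals $2$ on $K$. Let it have $N=m+\delta$ nonzero entries. Since
$4N=74\pm2(1+4b)$, we have $N\le25$, and $N=20,\dots,25$ correspond to
$b=-1,1,-2,2,-3,3$.

\medskip
\emph{Case 1: $\delta\le2$ or $m\ge22$.} From $\one\cdot Rv\ge2(m-\delta)$ we get
$P\ge72-2m-6\delta>0$. Let $v'$ be $v$ with one sign changed, and put
$y=v'^T(H_Z-\Sigma)v'\ge0$. Hadamard's inequality in the basis $v,v'$ gives
$\det\Sigma\le D\,(1-y/(148-4N))$, where
\[
D=\Bigl(2N-\frac{(72-2m-6\delta)^2}{2(1296/m-35+8\delta)}\Bigr)(74-2N).
\]
We need $\det\Sigma\ge64\cdot36^2/71>1168$. For $\delta\le1$ we have $D<1100$.
For $\delta=2$ and $m=17,\dots,23$, the values of $D$ to the nearest integer are
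\[
1155,\ 1175,\ 1187,\ 1189,\ 1182,\ 1165,\ 1137.
\]
The only other possibility is $(m,\delta)=(22,3)$, where $D<1176$. So $N\ge20$
and $D<1190$. It follows that $L(B-Z)<1.5$ and $y<1.3$.

A nonempty core has at least three vertices and would contribute at least
$1.56$. So $\Gamma(B-Z)=36I+J$, with largest eigenvalue $71$. The squares of the
$35$ entries of $Hv'$ outside $Z$ therefore sum to at most $71y<93$. These
entries are congruent to $\one\cdot v'$ modulo $4$. Hence $\one\cdot v'=0$, so
$b>0$, and at most five other vertices have different weights to $z$ and $z'$.

If $B$ is dominated, then $z$ and $z'$ have at least seven common neighbours.
This gives eight exceptional vertices, contrary to Lemma~\ref{dom}(c). Otherwise,
as $s'\ge s\ge14$, we have $\mu\ge2(s'-2)-5\ge19$, contrary to the proof of
Lemma~\ref{size}.

\medskip
\emph{Case 2: $\delta\ge3$ and $m\le21$.} Now $s\ge16$. If $B$ is dominated, then
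$A$ is a star by Lemmas~\ref{domtwin}(b), \ref{size} and~\ref{onerigid}. So $B$
has rank $2$ and $\col B=\langle\mathbf e_z,\mathbf e_{z'}\rangle$, which is
absurd.

So $B$ is not dominated, and we use the notation of the proof of
Lemma~\ref{size}. Write $\mu=s'-2+\xi$. Counting vertex by vertex shows that
$\xi\ge|a_z\cdot a_{z'}|$. Since $s'\ge37-m\ge40-N$, we have
\[
\max(14,38-N)+\xi\le\mu\le18.
\]
Also $S_{zz}S_{z'z'}\le(1+\varepsilon)^2<1.04$. Keeping the off-diagonal entry of
$S$ in~\eqref{peel} therefore improves~\eqref{sum} to
\[
L(B)\ge\Lambda(2,\mu)+(9S_{zz'})^2/1.04.
\]
If $f_z\ge10$, then~\eqref{diag} gains a further $29\varepsilon k_z>4$
over~\eqref{sum}. This is too much, since $\Lambda(2,14)>8.23$. So
$f_z,f_{z'}\le9$, and $k_z+k_{z'}\le18-c$ gives
\[
0\le9\varepsilon\Bigl(1-\frac{f_z}9\Bigr)\Bigl(1-\frac{f_{z'}}9\Bigr)
\le\frac{(36-c)^2}{36(71-c)}<0.508.
\]
From~\eqref{peel} we obtain the following lower bounds, each a contradiction.
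\[
\begin{array}{c|cccc}
N&20&21&22&\ge23\\\hline
\Lambda(2,\mu)&10.51&9.95&9.38&8.23\\
|9S_{zz'}|&0.49&0.88&1.26&1.66\\
L(B)&10.74&10.69&10.90&10.87
\end{array}
\]

\subsection{Excluding no rigid vertex}

Suppose that $B$ has no rigid vertex. Then it is not dominated, $s'\le15$ and
$m\ge22$. No three columns agree on $K$, since that would give
$8m+37\le3\cdot37+6\cdot13$.

Suppose first that $s'\ge11$. By Lemma~\ref{size} there is a vertex of degree
$2$. The neighbours of any such vertex agree on $K$, so their inner product has
modulus at least $37-2s'\ge7$. Thus they are adjacent, and $s'\ge12$. If
$s'\le13$, their edge has weight $\pm3$, and $L(B)\ge12F(2)+2.7>10.9$. So
$s'\ge14$.

As $10F(2)+4F(3)>10.7$, at most three vertices have degree above $2$. No two
vertices of degree $2$ are adjacent, since the three columns of their triangle
would agree on $K$. Distinct pairs cannot overlap, for the same reason. So all
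vertices of degree $2$ have the same two neighbours, and
$L(B)\ge12F(2)+2(1.29)>10.7$, a contradiction.

Hence $s'\le10$ and $m\ge27$, and there is no pair. Let $r$ be the rank of $B$.
Summing Lemma~\ref{twin}(c) over the non-isolated vertices gives
\[
36r\le s'(s-1)+73-s.
\]
So either $r\le3$, or $r=4$ and $s'=10$.

Let $r\le3$, and apply Lemma~\ref{lowrank}. In the tripartite case
$L(B)\ge9(1.29)>L_0$. In the bipartite case, \eqref{ranktwo} gives
$3(s'-3)\le q\le729/(55-s')$, so $s'\le8$ and $q\le15$. Then all weights are
$\pm1$ and one side, say that of $\alpha$, has three vertices. On $K$ the entries
of $R\alpha$ are $\pm1$. So $109\le|R\alpha|^2\le m+9s\le101$, a contradiction.

Let $r=4$ and $s'=10$. Call a vector in $\col B$ with three nonzero entries a
\emph{triple}. On its support the rows in $K$ show at least three sign patterns,
since no two columns agree. These patterns solve one linear equation. After
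normalizing signs they form an antichain in the $3$-cube, and hence a whole
level. So the entries of a triple have equal modulus, and the product of its
three columns is constant on $K$. Two triples cannot share exactly two vertices:
cancelling one of them would give a pair or a triple with unequal moduli.

Since $7F(3)+3F(4)>10.669$, at most two vertices have degree above $3$. So each
of the ten vertices has a neighbour of degree $3$, and lies in a triple. A
minimal cover by triples is linearly independent. It thus consists of four
triples, which span $\col B$.

These four triples have $12$ incidences with ten vertices. So one of them, with
support $\{p,j,j'\}$, shares $p$ and no other vertex with the rest. Rows $j$ and
$j'$ of $B$ are then proportional, so $H_{jj'}=1$. As the product of the three
columns is constant on $K$, we get $m|\bar x_p|\le1+s\le11$. On the other hand,
two triples through $p$ combine to a vector with entry $2$ at $p$ and four other
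entries $\pm1$. Lemma~\ref{twin}(c) for its span gives $18\le36-m+121/m$, which
fails for $m\ge27$.

\subsection{One rigid vertex}

So $B$ has exactly one rigid vertex $o$. Suppose that it has a pair. Then $A$ is
not dominated, by Lemma~\ref{domtwin}(b), and $s\ge19$ by Lemma~\ref{twin}(b).
Hence $A$ has two rigid vertices, by Lemma~\ref{size}. It follows that $B$ is not
dominated, and $s'\le18<s$. So there is no pair.

Negate $R$ if necessary so that column $o$ is $+1$ on $K$. Let $\tau\le s$ be the
number of its entries $-1$, and write $\bar x=\mathbf e_o+\zeta$, so that
$|\zeta|^2=36/m$. The rows in $K$ have a common odd sum, so
$\one\cdot\zeta=2\sigma$ for an integer $\sigma$. In~\eqref{test} we have
$P=36-2\tau$ and $Q=4\tau+1296/m$. Expanding $Q=\zeta^TH\zeta$ as well, we obtain
\begin{equation}\label{tau}
\varphi(B)\le\frac{\varphi(B-o)}{36}
\Bigl(37-\frac{(18-\tau)^2}{\tau+324/m}\Bigr),\qquad
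\tau=\sigma^2+\zeta^TB\zeta.
\end{equation}

Suppose that the core is nonempty, of order $c$ and rank $r$. By
Lemma~\ref{onerigid}, $m\ge23$. If $c\ge9$, then $\tau\le12$, $m\ge25$ and
$L(B-o)\ge cF(3)>8.83$. In that case~\eqref{tau} gives $\varphi(B)<63.8$. So
$c\le8$, and Lemma~\ref{twin}(c), summed over the core, gives
$36r\le8\cdot13+36$. By Lemma~\ref{lowrank}, $B-o=\alpha\beta^T+\beta\alpha^T$,
with at least three vertices on each side.

By~\eqref{ranktwo}, $81\varphi(B-o)\le5400$, so \eqref{tau} forces $\tau\ge11$.
Thus $s'\ge11$, and $o$ has at least two leaves. Then $S_{oo}<1$ by~\eqref{diag},
so $81\varphi(B-o)>5184$. Now~\eqref{ranktwo} gives $q(B-o)\le14$. The core is
therefore $K_{3,3}$ or $K_{3,4}$, with weights $\pm1$.

The numbers $a=\alpha\cdot\zeta$ and $b=\beta\cdot\zeta$ are integers, by
Lemma~\ref{twin}(a). They satisfy
\[
\sigma^2+2ab=\tau\ge11,\qquad 2ab\le\sqrt{12}\,|\zeta|^2<6,\qquad
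\sigma^2\le9|\zeta|^2<16.
\]
So $\sigma^2=9$ and $ab\in\{1,2\}$. Changing the sign of $\zeta$, and of both
$\alpha$ and $\beta$, we may assume that $\sigma=3$ and $a,b\ge1$. On the $36$
coordinates other than $o$ we then have $|\zeta-\one/6|^2=36/m-1<2/3$. If all $d$
nonzero entries of $\alpha$, or of $\beta$, were $-1$, this quantity would be at
least $(1+d/6)^2/d\ge2/3$. So each has a positive entry.

For $K_{3,4}$, \eqref{ranktwo} now gives $81\varphi(B-o)\le5124$, which is too
small. For $K_{3,3}$ it gives $81\varphi(B-o)\le5268$. In that case $a$ and $b$
are odd, so $\tau=11$, and~\eqref{tau} gives $\varphi(B)<63.4$. Hence the core is
empty.

\subsection{Identifying the star}\label{sub:star}

Now $B$ is a star with centre $o$ and weight vector $\beta$, and its parameters
$(f,k)$ are listed in Lemma~\ref{stars}. Put $w=2k+f$ and $u=\beta\cdot\zeta$.
The vector of column sums of $R$ is
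\[
R^T\one=H_0\bar x=(1+2\sigma)\one+4\beta+4u\,\mathbf e_o.
\]
Its inner product with $\bar x$ is $73$, so $8u=73-(1+2\sigma)^2$. Its squared
length is $\one^TG\one=37\cdot73+8e(A)$. Eliminating $u$ gives
\begin{equation}\label{last}
e(A)=w+2\sigma f-h(\sigma),\qquad
h(\sigma)=\tfrac12\bigl((18-\sigma)^2-\sigma^4\bigr).
\end{equation}
The relevant values are
\[
\begin{array}{c|rrrrrrrrrrr}
\sigma&-5&-4&-3&-2&-1&0&1&2&3&4&5\\\hline
h&-48&114&180&192&180&162&144&120&72&-30&-228
\end{array}
\]
By~\eqref{tau}, $\sigma^2=\tau\le s\le k+1$. Also $-w\le e(A)\le w/3$, because
$w(A)=w$. The seven stars of Lemma~\ref{stars} leave only
\[
(f,k,\sigma,e(A))=(9,9,3,9),\quad(-27,27,-3,9),\quad(-27,27,5,-15).
\]
The graph $A$ has rank $2$, so its edges form a complete bipartite graph. In the
third case $q(A)=21$, so $s\le22<\sigma^2$, which is impossible. In the other two
cases $q(A)=e(A)=9$ and $s\ge9$, so $A\cong X^*$.

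The derivation of~\eqref{last} did not use $s\le s'$, so it now applies to $R^T$.
It gives $e(B)=27+18\sigma'-h(\sigma')$ for an integer $\sigma'$ with
$\sigma'^2\le s'\le28$. By the table this is never $-27$. Hence $(f,k)=(9,9)$ and
$B\cong X^*$. This completes the proof of Theorem~\ref{main}.

\section*{Appendix: Proof of Theorem~\ref{local}}

We may assume that $X$ has an edge. Put $\lambda=9/(36+n)$, so that
$9/73\le\lambda\le9/67$ and $1/71\le\varepsilon\le1/36$. Let $T$ be the sum, over
all triangles, of the product of the three weights. We first show that
\begin{equation}\label{cubic}
L(X)\ge q+2\lambda e-\varepsilon|X\one|^2-\tfrac29T.
\end{equation}
Eliminating the isolated vertices gives $\varphi(X)=\varepsilon^{-1}\det(I+W)$,
where $W=X/9+\varepsilon J$ on the $s=s(X)$ remaining vertices. The function
\[
\rho(x)=x-x^2/2+x^3/3-\log(1+x)
\]
is nonnegative and convex for $x>-1$, with $\rho'(x)=x^3/(1+x)$. Put
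$x=s\varepsilon$. The Rayleigh quotient of $W$ at $\one$ is $x+2e/(9s)$, so
\[
\tr\rho(W)\ge\rho(x)+\frac{2e}{9s}\rho'(x).
\]
Moreover $\tr W=x$, and
\[
\tr W^2=\tfrac2{81}q+\tfrac49\varepsilon e+x^2,\qquad
\tr W^3=\tfrac2{243}T+\tfrac1{27}\varepsilon|X\one|^2+\tfrac23\varepsilon xe+x^3.
\]
Substitute these in $\log\det(I+W)=\tr(W-W^2/2+W^3/3-\rho(W))$. Since
$(1+x)/\varepsilon=36+n$, we obtain~\eqref{cubic}.

\medskip
\emph{Reduction to weights $\pm1$.} Let an edge $ij$ have sign $\eta$ and modulus
$a\ge2$. Lowering its modulus by $1$ lowers the right side of~\eqref{cubic} by
\[
(2a-1)(1-2\varepsilon)+2\lambda\eta
-\sum_{l\ne i,j}\eta\bigl(2\varepsilon(y+z)+\tfrac29yz\bigr),
\qquad y=X_{il},\ z=X_{jl}.
\]
Let $\omega=2y^2+y+2z^2+z$ be the contribution of $y$ and $z$ to $w$. For
$\eta=1$ the summand is at most $\omega/12$, because
$(y+z)^2+5(y-z)^2\ge2|y+z|$ for integers. For $\eta=-1$ it is at most
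$\omega/18$, because $(y+z)^2\ge|y+z|$. For weights $2,-2,3,-3$ the decrease is
therefore at least
\[
3.07-\frac{w-10}{12},\quad2.56-\frac{w-6}{18},\quad
4.96-\frac{w-21}{12},\quad4.45-\frac{w-15}{18}.
\]
As $w\le46$, the first two are at least $(46-w)/18$ and the last two exceed
$2.7$. Each step lowers $w$. This accounts for the terms in $h_2$ and $h_3$, and
we may assume that all weights are $\pm1$.

\medskip
\emph{The contributions.} Let vertex $i$ have $p$ positive and $\nu\le11$
negative neighbours, with $d=p+\nu$. Let $t_1$ count the negative edges between a
positive and a negative neighbour. Let $t_2$ count the positive edges between
positive neighbours. Then $T\le\sum_i(t_1/2+t_2/3)$, so we may take
\[
\Phi_i=\tfrac12d+\lambda(p-\nu)-\varepsilon(p-\nu)^2-U,\qquad
U=\tfrac19t_1+\tfrac2{27}t_2.
\]
Counting possible edges, and using $w\le46$, we get
\begin{equation}\label{U}
U\le\frac{p\nu}9+\frac{p(p-1)}{27},\qquad U\le\frac{46-3p-\nu}9.
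\end{equation}
If $U=0$, then clearly $\Phi_i\ge F(d)$. In general the first bound gives
\[
\Phi_i\ge F(d)+p\Bigl(2\lambda-\bigl(\tfrac19-4\varepsilon\bigr)\nu
-\tfrac{p-1}{27}\Bigr).
\]
The bracket is at least $0.246-0.055(d-1)$ when $p\ge1$. This proves (a).

For (b), note that $\Phi_i$ is a nonincreasing affine function of $\varepsilon$.
It suffices to prove the bounds $1.29$ at $\varepsilon=1/55$ and $0.52$ at
$\varepsilon=1/36$. At these two values the bracket is positive for $d=6,7$, and
$F(d)$ is large enough. So let $d\ge8$.

If $p\ge3$ and $3p+2\nu\ge27$, use the second bound in~\eqref{U}. The resulting
estimate is concave in $(p,\nu)$. At the corners $(3,9)$, $(3,11)$, $(15,11)$,
$(15,0)$, $(9,0)$ it is at least $1.42$ for $\varepsilon=1/55$, and at least
$1.08$ for $\varepsilon=1/36$.

Otherwise $p\le8$, and we use the first bound. The resulting estimate is concave
in $\nu$. At the smallest value $\nu=8-p$ it is at least $1.7$ and $1.1$
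respectively. At the largest value of $\nu$ it is at least the entry below.
\[
\begin{array}{c|ccccccccc}
p&0&1&2&3&4&5&6&7&8\\
\nu&11&11&11&8&7&5&4&2&1\\\hline
\varepsilon=1/55&1.82&1.61&1.29&1.48&1.37&1.48&1.39&1.55&1.50\\
\varepsilon=1/36&0.66&0.65&0.52&1.24&1.29&1.48&1.35&1.31&1.03
\end{array}
\]
This proves (b). \qed

\end{document}
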